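\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{The product of the inner and outer radii of a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For discs, triangles and regular polygons, the area equals $\pi$ times the product of the maximal conformal radius and the logarithmic capacity. We prove that this product never exceeds the area of a convex domain, and that it always exceeds half of the area. Both constants are sharp. The first bound follows from a duality between the two radii with respect to mixed area, in which an exterior conformal map is paired with the interior map that has the same external angle measure. We characterize equality and show that it occurs for a polygon with any prescribed side directions. As an application, the disc is the unique maximizer, among convex domains of given area, of the capacity times the $q$-th power of the torsional rigidity for every $q\ge 3/2$.
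\end{abstract}

\section{Introduction}

Let $K\subset\CC$ be a convex body, that is, a compact convex set with interior points. Write $A(K)$ for its area and $P(K)$ for its perimeter. The \emph{inner radius} $r(K)$ is the largest value of $|f'(0)|$ over conformal maps $f$ of the unit disc $\DD$ onto the interior of $K$. The \emph{outer radius} $c(K)$ is the logarithmic capacity of $K$. The classical area theorems give $\pi r(K)^2\le A(K)\le \pi c(K)^2$. They do not decide how the area compares with the geometric mean of these two bounds, which is measured by
\begin{equation}\label{Q}
Q(K):=\frac{A(K)}{\pi\, r(K)\,c(K)}.
\end{equation}

The two radii are among the functionals studied and tabulated by P\'olya and Szeg\H{o} \cite{PS}. Their formulas for regular polygons, and those of Haegi \cite{Haegi} for triangles, show that $Q=1$ for the disc, for every regular polygon and for every triangle. This raises the question whether $Q\ge1$ for all convex bodies. We attribute the question to these two works from memory, without a page reference, and we know of no earlier answer. Convexity cannot be dropped, since a long thin spike attached to a disc makes $Q$ arbitrarily small.

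Sharp inequalities are known for each radius separately. Among $n$-gons of given area, the regular one maximizes $r$ (Solynin \cite{Sol}) and minimizes $c$ (Solynin and Zalgaller \cite{SZ}). These bounds point in opposite directions and give no information on the product. For convex sets, the capacity is comparable to the perimeter \cite{PSch,Pom59} and is concave under Minkowski addition \cite{Borell}.

Upper bounds for the capacity also arise in a problem of van den Berg and Buttazzo \cite{BB}, who considered
\begin{equation}\label{Hq}
H_q(K):=\frac{c(K)\,T(K)^q}{A(K)^{(1+4q)/2}}.
\end{equation}
Here $T(K)=\int_K u$ is the torsional rigidity, with $-\Delta u=1$ in $K$ and $u=0$ on $\p K$. At fixed area the disc minimizes $c$ and maximizes $T$, so the two factors compete. It is shown in \cite{BB} that $H_q$ is bounded on convex bodies exactly when $q\ge1/2$, and that a maximizer exists when $q>1/2$. The maximizer is not identified there. See \cite{BM,Ziener} for further work on this functional.

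In this paper we answer the question about $Q$ and find its whole range. The main result (Theorem \ref{thm:main}) is that
\[
\pi\, r(K)\,c(K)\le A(K)<2\pi\, r(K)\,c(K)
\]
for every convex body, and that $Q$ takes every value in $[1,2)$. Triangles and regular polygons are only a small part of the equality cases: every admissible set of side directions is realized by a polygon with $Q=1$ (Theorem \ref{thm:polygons}). We also deduce that the disc is the unique maximizer of $H_q$ for $q\ge3/2$ (Theorem \ref{thm:torsion}). The range $1/2\le q<3/2$ is not settled here.

The proof encodes the exterior map of $K$ by the Fourier coefficients of its external angle measure. This is the Schwarz--Christoffel formula in measure form. For interior maps of piecewise analytic domains the corresponding identification is given by Choi, Helsing and Lim \cite{CHL}, and we use the same kind of polygonal approximation. Reversing the signs of the coefficients gives the interior map of a second convex body. We then test holomorphic maps against supporting lines, as in Lempert's theory of extremal discs \cite{Lempert}. Forstneri\v{c} and Kalaj \cite{FK} use such a test for harmonic maps into planar convex domains.

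Section \ref{sec:maps} introduces the angle measure and the second body. The duality is proved in Section \ref{sec:mixed} and applied to $Q$ in Section \ref{sec:range}. Section \ref{sec:torsion} concerns $H_q$, and Section \ref{sec:examples} gives examples. Two auxiliary estimates are proved in Section \ref{sec:proofs}. The published results that we use are stated in the appendix.

\section{Riemann mappings of a convex body}\label{sec:maps}

\subsection{Interior and exterior maps}

We write $\TT=\p\DD$ and $\la z,w\ra=\Re(z\bar w)$. Two bodies are \emph{homothetic} if one is a translate of a positive multiple of the other.

Let $f$ map $\DD$ conformally onto the interior of $K$. The conformal radius $R$ of $K$ is defined by
\[
R(f(z))=(1-|z|^2)|f'(z)|.
\]
It is smooth and positive inside $K$, tends to zero at $\p K$, and has maximum $r(K)$. The exterior map is
\[
\Phi(\zeta)=c(K)\,\zeta+b_0+\frac{b_1}{\zeta}+\cdots,\qquad |\zeta|>1.
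\]
Both radii are increasing under inclusion and homogeneous of degree one. Hence they are continuous on convex bodies in the Hausdorff metric.

Since $\p K$ is rectifiable, $f$ and $\Phi$ extend to absolutely continuous parametrizations of $\p K$, and $f'(z)$ and $\Phi'(1/z)$ belong to the Hardy space $H^1$. For almost every $\theta$, the body $K$ has a unique outer unit normal at $f(e^{i\theta})$, and a unique one at $\Phi(e^{i\theta})$. They are, respectively,
\begin{equation}\label{normals}
e^{i\theta}\frac{f'(e^{i\theta})}{|f'(e^{i\theta})|}
\qquad\text{and}\qquad
\nu(\theta):=e^{i\theta}\frac{\Phi'(e^{i\theta})}{|\Phi'(e^{i\theta})|}.
\end{equation}
See \cite[Chapter 6]{PomBook} and \cite[Chapter 3]{Duren} for these facts.

\subsection{The external angle measure}

The following representation is classical. We include the argument because we need the bound on the atoms.

\begin{lemma}\label{lem:measure}
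There is a probability measure $\mu$ on $\TT$ such that
\begin{equation}\label{SC}
\Phi'(\zeta)=c(K)\exp\Big(2\int_\TT\log\big(1-a/\zeta\big)\,d\mu(a)\Big),\qquad |\zeta|>1.
\end{equation}
It satisfies $\int a\,d\mu(a)=0$, and $\mu(\{a\})<1/2$ for every $a\in\TT$.
\end{lemma}

\begin{proof}
For a polygon with external angles $\pi\beta_j$ and exterior prevertices $a_j$, this is the exterior Schwarz--Christoffel formula \cite{DT}, with $\mu=\frac12\sum_j\beta_j\delta_{a_j}$. In general, take convex polygons decreasing to $K$. Their exterior maps converge locally uniformly to $\Phi$ by Carath\'eodory's kernel theorem, and a subsequence of their measures converges weakly. This gives \eqref{SC}.

The Laurent series of $\Phi'$ has no term in $1/\zeta$, so $\int a\,d\mu=0$. If $\mu(\{a\})\ge1/2$, then
\[
0=\int_\TT\la w,a\ra\,d\mu(w)\ge \mu(\{a\})-\big(1-\mu(\{a\})\big)\ge0 .
\]
Equality forces $\mu=\frac12(\delta_a+\delta_{-a})$. Then $\Phi'=c(K)(1-a^2/\zeta^2)$ and $K$ is a segment, which is excluded.
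\end{proof}

Let $\sigma_k=2\int a^{-k}\,d\mu(a)$, $k\ge1$, and set
\begin{equation}\label{G}
G(z):=\frac{\overline{\Phi'(1/\bar z)}}{c(K)}
=\exp\Big(2\int_\TT\log(1-\bar a z)\,d\mu(a)\Big)
=\exp\Big(-\sum_{k\ge1}\frac{\sigma_k}{k}z^k\Big),\qquad z\in\DD.
\end{equation}
The function $G$ is holomorphic and has no zeros, and $|G|\le4$. Moreover,
\begin{equation}\label{G0}
G(0)=1,\qquad G'(0)=-\sigma_1=0,\qquad \Phi'=c(K)\,\overline G\quad\text{a.e.\ on }\TT .
\end{equation}

\subsection{The interior partner}

\begin{definition}
Let
\[
g(z):=\int_0^z\frac{dw}{G(w)}=\int_0^z\exp\Big(\sum_{k\ge1}\frac{\sigma_k}{k}w^k\Big)\,dw .
\]
We call $K^\sharp:=\overline{g(\DD)}$ the interior partner of $K$.
\end{definition}

\begin{lemma}\label{lem:partner}
The set $K^\sharp$ is a convex body, and $g$ maps $\DD$ conformally onto its interior. For almost every $\theta$, the outer normal of $K^\sharp$ at $g(e^{i\theta})$ is $\nu(\theta)$.
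\end{lemma}

\begin{proof}
By \eqref{G},
\[
\Re\Big(1+\frac{zg''(z)}{g'(z)}\Big)=\int_\TT\Re\frac{1+\bar az}{1-\bar az}\,d\mu(a)>0 .
\]
Hence $g$ is univalent and its image is convex.

Each point of $\TT$ lies in an open arc of $\mu$-measure less than $1/2$. By compactness, there are $\eta>0$ and $m<1/2$ such that every arc of length $\eta$ has measure at most $m$. Let $z=te^{i\theta}$. On the arc of length $\eta$ centered at $e^{i\theta}$ we have $|1-\bar az|\ge1-t$. Off this arc, $|1-\bar az|$ is bounded below by a positive constant depending only on $\eta$. Thus $|g'(z)|\le C(1-t)^{-2m}$, and $g$ is bounded because $2m<1$.

Finally, $g'=\overline G/|G|^2$ and $\Phi'$ have the same argument almost everywhere on $\TT$. The last assertion follows from \eqref{normals}.
\end{proof}

If $K$ is a polygon, then $g'(z)=\prod_j(1-z/a_j)^{-\beta_j}$. In that case $K^\sharp$ is a polygon whose sides have the same outer normals as the sides of $K$.

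\section{Duality with respect to mixed area}\label{sec:mixed}

Let $L$ be a second convex body, with support function $h_L(u)=\max_{x\in L}\la x,u\ra$. Parametrizing $\p K$ by $\Phi$, we write the mixed area of $L$ and $K$ as
\begin{equation}\label{V}
V(L,K)=\frac12\int_0^{2\pi}h_L(\nu(\theta))\,|\Phi'(e^{i\theta})|\,d\theta .
\end{equation}

\begin{lemma}\label{lem:pairing}
For every bounded holomorphic function $f$ on $\DD$,
\[
\frac12\int_0^{2\pi}\la f(e^{i\theta}),\nu(\theta)\ra\,|\Phi'(e^{i\theta})|\,d\theta=\pi\,c(K)\Re f'(0).
\]
\end{lemma}

\begin{proof}
By \eqref{normals} and \eqref{G0}, the integrand is $c(K)\Re\big(e^{-i\theta}(fG)(e^{i\theta})\big)$. The function $fG$ is bounded and holomorphic, so the mean of $e^{-i\theta}(fG)(e^{i\theta})$ is $(fG)'(0)$. By \eqref{G0}, this equals $f'(0)$.
\end{proof}

\begin{prop}\label{prop:mixed}
For all convex bodies $K$ and $L$,
\begin{equation}\label{mixed}
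V(L,K)\ge\pi\, r(L)\,c(K).
\end{equation}
Equality holds if and only if $L$ is homothetic to $K^\sharp$.
\end{prop}

\begin{proof}
Let $f$ map $\DD$ conformally onto the interior of $L$, with $f'(0)>0$. By \eqref{V} and Lemma \ref{lem:pairing},
\begin{equation}\label{deficit}
V(L,K)-\pi f'(0)\,c(K)=\frac12\int_0^{2\pi}\Big[h_L(\nu(\theta))-\la f(e^{i\theta}),\nu(\theta)\ra\Big]\,|\Phi'(e^{i\theta})|\,d\theta .
\end{equation}
The bracket is nonnegative because $f(e^{i\theta})\in L$. Choosing $f$ with $f'(0)=r(L)$ gives \eqref{mixed}.

Suppose that equality holds. For this $f$ the bracket vanishes almost everywhere, so $\nu(\theta)$ is an outer normal of $L$ at $f(e^{i\theta})$. By \eqref{normals} and \eqref{G0}, $f'G>0$ almost everywhere on $\TT$. The function $f'G$ belongs to $H^1$, and an $H^1$ function with real boundary values is constant. Therefore $f'=r(L)/G$ and $L=f(0)+r(L)K^\sharp$.

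Conversely, take $L=K^\sharp$ and $f=g$. The bracket in \eqref{deficit} vanishes almost everywhere by Lemma \ref{lem:partner}, so $V(K^\sharp,K)=\pi c(K)$. Since $r(K^\sharp)\ge g'(0)=1$, inequality \eqref{mixed} forces $r(K^\sharp)=1$, and equality holds. Both sides of \eqref{mixed} are translation invariant and homogeneous of degree one in $L$, so equality holds for all homothetic copies.
\end{proof}

\begin{remark}
Proposition \ref{prop:mixed} says that $c(K)=\min_L V(L,K)/(\pi r(L))$. Since $V(L,\cdot)$ is additive, this recovers Borell's inequality $c(K_1+K_2)\ge c(K_1)+c(K_2)$ \cite{Borell}. Taking a disc for $L$ recovers the classical bound
\begin{equation}\label{perim}
P(K)\ge2\pi c(K).
\end{equation}
\end{remark}

\section{The product of the two radii}\label{sec:range}

\subsection{The range of $Q$}

For the upper bound we compare the inner radius with the first Dirichlet eigenvalue $\lambda_1(K)$ of the Laplacian in the interior of $K$. The next estimate is of the $P$-function type familiar in semilinear equations. Its proof is in Section \ref{proof:eigen}.

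\begin{prop}\label{prop:eigen}
Every convex body satisfies $\lambda_1(K)\,r(K)^2\ge4$.
\end{prop}

\begin{theorem}\label{thm:main}
Every convex body $K\subset\CC$ satisfies
\begin{equation}\label{main}
\pi\, r(K)\,c(K)\le A(K)<2\pi\, r(K)\,c(K).
\end{equation}
Equality holds on the left if and only if $K$ is homothetic to $K^\sharp$. The ratio $Q$ takes every value in $[1,2)$.
\end{theorem}

\begin{proof}
The left inequality and its equality case are Proposition \ref{prop:mixed} with $L=K$, since $V(K,K)=A(K)$.

Proposition \ref{prop:eigen} and P\'olya's inequality \eqref{polya} give
\[
\frac{4}{r(K)^2}\le\lambda_1(K)\le\frac{\pi^2P(K)^2}{4A(K)^2}.
\]
Hence $A(K)\le\frac\pi4\, r(K)P(K)$. The right inequality follows from $P(K)<8c(K)$, which is \eqref{schiffer}.

Let $K_\ell$ be a rectangle with sides $\ell\ge1$ and $1$. It lies in a strip of width $1$, so $r(K_\ell)\le2/\pi$. The sets $\ell^{-1}K_\ell$ decrease to a unit segment when suitably placed, so $c(K_\ell)/\ell\to1/4$ as $\ell\to\infty$. Thus
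\[
2>Q(K_\ell)\ge\frac{\ell}{2c(K_\ell)}\longrightarrow2 .
\]
The square has $Q(K_1)=1$; see Section \ref{ex:sym}. By continuity in $\ell$, every value in $[1,2)$ is attained.
\end{proof}

\subsection{Equality with prescribed side directions}

Let $N$ be a finite set of unit vectors that is not contained in a closed half-circle. Denote by $\mathcal P(N)$ the class of convex polygons all of whose sides have outer normals in $N$.

\begin{theorem}\label{thm:polygons}
The functional $c^2/A$ attains its minimum on $\mathcal P(N)$. Every minimizer $M$ has a side with outer normal $u$ for each $u\in N$, and it satisfies $A(M)=\pi r(M)c(M)$.
\end{theorem}

\begin{proof}
Take a minimizing sequence of polygons of area one that contain the origin. Their diameters are bounded, because the diameter of a convex body is at most four times its capacity. By Blaschke's selection theorem, a subsequence converges to a convex body of area one. The limit belongs to $\mathcal P(N)$ and is a minimizer.

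Let $M$ be any minimizer and put $L=M^\sharp$. Then $L\in\mathcal P(N)$. We apply in turn the equality case of Proposition \ref{prop:mixed}, Minkowski's inequality \eqref{mink}, Theorem \ref{thm:main} for $L$, and the minimality of $M$:
\[
\frac{c(M)}{\sqrt{A(M)}}
=\frac{V(L,M)}{\pi r(L)\sqrt{A(M)}}
\ge\frac{\sqrt{A(L)}}{\pi r(L)}
\ge\frac{c(L)}{\sqrt{A(L)}}
\ge\frac{c(M)}{\sqrt{A(M)}} .
\]
So equality holds in Minkowski's inequality, and $M$ is homothetic to $M^\sharp$. By Theorem \ref{thm:main}, $Q(M)=1$.

Suppose that some $u\in N$ is not the normal of a side of $M$. The supporting line with normal $u$ then meets $M$ only at a vertex $v$, with interior angle $\pi\alpha$, $0<\alpha<1$. For small $\varepsilon>0$ let
\[
M_\varepsilon=\{x\in M:\la x,u\ra\le h_M(u)-\varepsilon\}\in\mathcal P(N).
\]
The removed triangle has area $\kappa\varepsilon^2$ for a fixed $\kappa>0$, and it lies within distance $O(\varepsilon)$ of $v$. We claim that
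\begin{equation}\label{cut}
r(M_\varepsilon)\ge r(M)\big(1-o(\varepsilon^2)\big).
\end{equation}

Let $f$ map $\DD$ conformally onto the interior of $M$ with $f'(0)=r(M)$, and let $a=f^{-1}(v)$. The Schwarz--Christoffel formula gives $|f(z)-v|\ge C^{-1}|z-a|^\alpha$ on $\overline\DD$. For $0<\eta<1$, every point of
\[
D_\eta=\{z\in\DD:|a-z|>\eta|a+z|\}
\]
satisfies $|z-a|>\eta$. Hence $f(D_\eta)$ lies in the interior of $M_\varepsilon$ if $\eta=C_1\varepsilon^{1/\alpha}$ with a large fixed $C_1$. Put $w=i(a-z)/(a+z)$. The function $w+\eta^2/w$ maps $D_\eta$ conformally onto the upper half-plane. Evaluating it and its derivative at $z=0$ shows that the conformal radius of $D_\eta$ at $0$ is $(1-\eta^2)/(1+\eta^2)$. Since $\eta^2=o(\varepsilon^2)$, this proves \eqref{cut}.

Theorem \ref{thm:main} for $M_\varepsilon$, together with \eqref{cut} and $Q(M)=1$, now gives
\[
\frac{c(M_\varepsilon)^2}{A(M_\varepsilon)}
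\le\frac{A(M_\varepsilon)}{\pi^2r(M_\varepsilon)^2}
\le\frac{A(M)-\kappa\varepsilon^2+o(\varepsilon^2)}{\pi^2r(M)^2}
<\frac{c(M)^2}{A(M)}
\]
for small $\varepsilon$. This contradicts the minimality of $M$.
\end{proof}

\section{Capacity and torsional rigidity}\label{sec:torsion}

Theorem \ref{thm:main} bounds the capacity from above by quantities that can be read off from the interior map. The torsional rigidity can be estimated by the same quantities. Define
\[
y:=\frac{A(K)}{\pi r(K)^2}-1,\qquad s:=\frac{8\pi T(K)}{A(K)^2}.
\]
Then $y\ge0$, with equality only for discs, and a disc has $s=1$. The following refinement of the Saint-Venant inequality is proved in Section \ref{proof:torsion}.

\begin{lemma}\label{lem:torsion}
Every convex body satisfies $\displaystyle s\le1-\frac{2y}{3(1+y)^2}$.
\end{lemma}

\begin{theorem}\label{thm:torsion}
If $q\ge3/2$, then $H_q(K)\le H_q(\overline\DD)$ for every convex body $K$, with equality only for discs.
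\end{theorem}

\begin{proof}
Let $K$ not be a disc, so that $y>0$. Put $x=1+y$ and $\gamma=\pi c(K)^2/A(K)$. By \eqref{Hq},
\[
\big(H_q(K)/H_q(\overline\DD)\big)^2=\gamma s^{2q}.
\]
Since $s\le1$, it suffices to show that $\gamma s^3<1$.

Suppose first that $y\le1/2$. Theorem \ref{thm:main} gives $\gamma\le x$. By Lemma \ref{lem:torsion} and the inequality $\log(1+y)\le y/\sqrt{1+y}$,
\[
\log(\gamma s^3)\le\frac{y}{\sqrt x}-\frac{2y}{x^2}<0,
\]
because $x^{3/2}\le(3/2)^{3/2}<2$.

Suppose now that $y\ge1/2$. By \eqref{perim} and the first inequality in \eqref{makai},
\[
\gamma s\le\frac{P^2}{4\pi A}\cdot\frac{8\pi}{A^2}\cdot\frac{2A^3}{3P^2}=\frac43 .
\]
It remains to check that $s^2<3/4$. On $[1/2,7/3]$ the function $y/(1+y)^2$ is at least $21/100$, so Lemma \ref{lem:torsion} gives $s\le0.86$ and $s^2<0.74$. For $y\ge7/3$ we use the second inequality in \eqref{makai}. The inradius is at most $r(K)$, so $s\le8/(3x)\le4/5$.
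\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Triangles and general polygons}

Let $K$ be a polygon. Put $\omega(\theta)=\prod_j|e^{i\theta}-a_j|^{\beta_j}$, and let $I_j$ be the arcs between consecutive exterior prevertices. The corresponding sides of $K$ and $K^\sharp$ have lengths $c(K)\int_{I_j}\omega$ and $\int_{I_j}\omega^{-1}$. By Theorem \ref{thm:main},
\[
Q(K)=1\quad\Longleftrightarrow\quad
\int_{I_j}\omega\,d\theta\Big/\int_{I_j}\omega^{-1}d\theta\ \text{ does not depend on }j .
\]
Two triangles with the same outer normals are homothetic. Hence every triangle has $Q=1$, and Haegi's identity follows without evaluating any integral.

\subsection{Symmetric polygons}\label{ex:sym}

Let $U$ be an isometry with $UK=K$. The body $UK^\sharp$ gives equality in \eqref{mixed} and has inner radius one, so it is a translate of $K^\sharp$. Suppose that the symmetries of a polygon $K$ act transitively on its sides. Then $K$ and $K^\sharp$ are both equilateral and have the same normals, so they are homothetic. Thus $Q=1$ for all regular polygons and all rhombi.

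\subsection{Strictly convex bodies}

Suppose that $\p K$ contains no segment and $Q(K)=1$. Every supporting line touches $K$ at one point only. So \eqref{deficit}, with $L=K$ and $f'(0)=r(K)$, gives $f=\Phi$ almost everywhere on $\TT$. Comparing Fourier coefficients, we get $b_k=0$ for all $k\ge1$. Hence discs are the only strictly convex bodies with $Q=1$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:eigen}}\label{proof:eigen}

Write $r=r(K)$. The conformal radius is concave and satisfies Liouville's equation \eqref{liouville}. Set
\[
W:=4-|\nabla R|^2=-R\,\Delta R .
\]
Fix an interior point $x_0$ of $K$, and let $x(t)$ solve $\dot x=\nabla R(x)$ with $x(0)=x_0$. Along this curve $\dot R=|\nabla R|^2$. The curve therefore stays in the compact set $\{R\ge R(x_0)\}$ and exists for all $t\ge0$. Moreover $\int_0^\infty|\nabla R|^2dt\le r$, so $\nabla R(x(t_n))\to0$ for some sequence $t_n\to\infty$.

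The Hessian of $R$ is negative semidefinite, so each of its eigenvalues is at least $\Delta R$. Consequently,
\[
\dot W=-2\la (D^2R)\nabla R,\nabla R\ra\le-2\,\Delta R\,|\nabla R|^2=2W\dot R/R .
\]
Thus $W/R^2$ is nonincreasing along the curve. Since $W(x(t_n))\to4$ and $R\le r$, we obtain $W(x_0)/R(x_0)^2\ge4/r^2$. In other words, $-\Delta R/R\ge4/r^2$ inside $K$.

For a smooth function $\varphi$ with compact support in the interior of $K$, integration by parts gives
\[
\int|\nabla\varphi|^2=\int R^2\big|\nabla(\varphi/R)\big|^2+\int\frac{-\Delta R}{R}\,\varphi^2\ge\frac4{r^2}\int\varphi^2 .
\]
This proves the proposition.\qed

\subsection{Proof of Lemma \ref{lem:torsion}}\label{proof:torsion}

We refine Davenport's proof of the Saint-Venant inequality, reproduced in \cite{PS}, by using the vanishing of the second coefficient.

Translate and scale $K$ so that $R$ attains its maximum at the origin and $r(K)=1$. Let $f(z)=\sum_{n\ge1}\alpha_nz^n$ be the interior map with $\alpha_1=1$. Since $(1-|z|^2)|f'(z)|$ is maximal at $z=0$, we have $\alpha_2=0$. The area formula gives $y=\sum_{n\ge3}n|\alpha_n|^2$. The assertion of the lemma is equivalent to
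\begin{equation}\label{tau}
\frac{8T(K)}{\pi}\le1+\frac43y+y^2 .
\end{equation}
Replacing $f$ by $f(tz)/t$ and letting $t\uparrow1$, we may assume that $f$ is conformal in a neighborhood of $\overline\DD$. By \eqref{series},
\[
\frac{8T(K)}{\pi}=\sum_{n\ge2}\tau_n,\qquad
\tau_n=\sum_{1\le j\le n/2}\Big|\sum_{k=j}^{n-j}\alpha_k\alpha_{n-k}\Big|^2 .
\]
The first terms are $\tau_2=1$, $\tau_3=0$, $\tau_4=4|\alpha_3|^2$ and $\tau_5=4|\alpha_4|^2$. In particular, $\tau_n\le\frac43(n-1)|\alpha_{n-1}|^2$ for $n=4,5$.

Let $n\ge6$ and write $d_k=\alpha_k\alpha_{n-k}$. For $j=1$ the inner sum is $2\alpha_{n-1}+\sum_{k=3}^{n-3}d_k$. Splitting $2\alpha_{n-1}$ into three equal parts, we view it as a sum of $n-2$ terms. By the Cauchy--Schwarz inequality, its squared modulus is at most
\[
(n-2)\Big(\frac43|\alpha_{n-1}|^2+\sum_{k=3}^{n-3}|d_k|^2\Big).
\]
For $j\ge2$ the squared modulus of the inner sum is at most $(n-2j+1)\sum_{k=j}^{n-j}|d_k|^2$, and $d_2=d_{n-2}=0$. So for $3\le k\le n-3$ the total coefficient of $|d_k|^2$ is at most
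\[
\sum_{j=1}^{\min(k,n-k)}(n-2j+1)=k(n-k).
\]
Therefore
\[
\tau_n\le\frac43(n-1)|\alpha_{n-1}|^2+\sum_{k=3}^{n-3}k|\alpha_k|^2\,(n-k)|\alpha_{n-k}|^2 .
\]
Summing over $n$ gives \eqref{tau}.\qed

\section{Conclusions}

The inner and outer radii of convex bodies are dual to each other with respect to mixed area. The extremal pairs are those whose interior and exterior maps share one external angle measure. On the diagonal this duality gives $A\ge\pi rc$, and a gradient estimate for the conformal radius completes the range of $A/(\pi rc)$ to $[1,2)$. Two questions are left open. We have not shown that a polygon with $Q=1$ is determined, up to homothety, by its side directions. We also do not know whether the disc maximizes $H_q$ for $1/2\le q<3/2$.

\appendix
\section{Results quoted from the literature}

Throughout, $K$ and $L$ are convex bodies in the plane.

\medskip\noindent
\textbf{Mixed area} \cite{Schneider}. The mixed area $V(L,K)=\frac12\int_{\p K}h_L(\nu)\,ds$ is symmetric, translation invariant and Minkowski linear in each argument, and $V(K,K)=A(K)$. Minkowski's inequality states that
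\begin{equation}\label{mink}
V(L,K)^2\ge A(L)A(K),
\end{equation}
with equality if and only if $K$ and $L$ are homothetic.

\medskip\noindent
\textbf{Conformal radius} \cite{CF,KM}. The function $R$ is concave in the interior of $K$. As in every simply connected domain, it satisfies
\begin{equation}\label{liouville}
R\,\Delta R=|\nabla R|^2-4 .
\end{equation}

\medskip\noindent
\textbf{Perimeter and capacity} \cite{PSch,Pom59}. Among compact convex sets of given positive capacity, only segments maximize the perimeter, where the perimeter of a segment is twice its length. Thus, for a convex body,
\begin{equation}\label{schiffer}
P(K)<8\,c(K).
\end{equation}

\medskip\noindent
\textbf{First eigenvalue} \cite{Polya}. One has
\begin{equation}\label{polya}
\lambda_1(K)\le\frac{\pi^2P(K)^2}{4A(K)^2}.
\end{equation}

\medskip\noindent
\textbf{Torsional rigidity.} If $\rho(K)$ is the radius of the largest disc in $K$, then Makai's inequalities \cite{Makai} read
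\begin{equation}\label{makai}
T(K)\le\frac{2A(K)^3}{3P(K)^2},\qquad T(K)\le\frac13A(K)\rho(K)^2 .
\end{equation}
If $f=\sum_{n\ge1}\alpha_nz^n$ is conformal in a neighborhood of $\overline\DD$, then \cite[Chapter V]{PS}
\begin{equation}\label{series}
T\big(f(\overline\DD)\big)=\frac\pi8\sum_{k+l=m+n}\min(k,l,m,n)\,\alpha_k\alpha_l\overline{\alpha_m}\,\overline{\alpha_n},
\end{equation}
where all indices are positive. The torsional rigidity of \cite{PS} is $4T$ in our normalization.

\end{document}
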